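\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\UUu}{\mathcal{U}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\epsi}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hilbert's fifth problem for incomplete groups]{Light cubes, coincidence sets and\\ Hilbert's fifth problem\\ for incomplete groups}
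\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a locally contractible metrizable group which is a countable union of finite-dimensional compacta is either a Lie group or a manifold modelled on the pre-Hilbert space $l^2_f$. This solves a problem discussed by Dobrowolski [\textit{Examples of topological groups homeomorphic to $l_2^f$}, Proc. Amer. Math. Soc. \textbf{98} (1986), 303--311]. The theorem is proved for groups of arbitrary weight: a locally contractible metrizable group which is a countable union of finite-dimensional locally compact sets is a manifold modelled on $l^2_f(\kappa)$ for some cardinal $\kappa$. It is also shown, without any local assumption, that a path connected metrizable group which is a countable union of finite-dimensional compacta either is a Lie group in a finer topology or contains every finite-dimensional compactum.
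\end{abstract}
\maketitle

The solution of Hilbert's fifth problem (see \cite{mz}) shows that a group structure turns weak local assumptions into a manifold structure. Gleason and Palais \cite{gp} proved that every locally path connected finite-dimensional group is a Lie group (see also \cite{bzd}). Dobrowolski and Toru\'nczyk \cite{dt} proved that a separable completely metrizable ANR group is a Lie group or a Hilbert manifold. The simplest groups covered by neither theorem are the infinite-dimensional ones which are \textit{$\sigma$-fd-compact}, that is, countable unions of finite-dimensional compacta. Their expected model is the basic absorbing set $l^2_f$, the linear span of an orthonormal basis of $l^2$. The problem whether every locally contractible $\sigma$-fd-compact metrizable group is finite-dimensional or an $l^2_f$-manifold is the subject of Dobrowolski's paper \cite{dob}. It belongs to the programme of classifying incomplete groups and convex sets surveyed in \cite{dm} and \cite{brz}. The answer is known to be positive for groups of PL homeomorphisms of compact PL manifolds \cite{kw}, for $\aleph_0$-dimensional metric linear spaces \cite{cdm} and for the groups studied in \cite{dob}. As far as we know, the general case has remained open.

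We solve this problem in the affirmative, and without assuming separability. Our main result (Theorem~\ref{thm:main}) says that \textit{a locally contractible metrizable group which is a countable union of finite-dimensional locally compact sets is a manifold modelled on $l^2_f(\kappa)$ for some finite or infinite cardinal $\kappa$.} In particular, a contractible group of this kind is homeomorphic to a pre-Hilbert space. Niemiec \cite{nie} reached the same conclusion for weak products of AR's, and his theorem that being a strong $Z$-set is a local property is used in our treatment of nonseparable groups. For nonseparable convex sets see \cite{kos,bbk}.

In view of the characterizations of Mogilski \cite{mog} (cf. \cite{bbmw}) and Koshino \cite{kos}, the difficulty is to produce embeddings. Small translations easily separate two compact sets, but infinitely many such corrections need not converge in an incomplete group. We therefore construct one finite-dimensional family of perturbations inside which all the corrections can be made. Two ideas are involved. First, the group contains a finite-dimensional \textit{transversal}, a set which meets every translate of every nondegenerate continuum of a given light singular cube. It forces generic perturbations to have images of bounded dimension (Section~3). Second, we perturb from the left and from the right at the same time. A set of double points which could be removed from neither side would produce two finite-dimensional compacta, the first of cohomological dimension both greater than and at most that of the second (Section~4).

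\section{Preliminaries}

All spaces and groups are metrizable, and a \textit{map} is a continuous function. The image of a map $f$ is written $\im f$. The letter $G$ always denotes a topological group with unit $e$ and a left-invariant compatible metric $d$. By $l^2_f(\kappa)$ we denote the linear span of an orthonormal set of cardinality $\kappa$.

A \textit{cube} is a finite product of nondegenerate compact intervals, and $I=[0,1]$. A \textit{box} in a cube or in a Euclidean space is a cube of full dimension contained in it. A \textit{singular cube} is a map of a cube into $G$, and a \textit{subpath} is the restriction of a path to a nondegenerate closed interval. A map is \textit{light} if its fibres contain no nondegenerate continua. Every cube is the image of a \textit{Hilbert curve}, a path each subpath of which covers a box.

We use three facts on covering dimension (see \cite{eng}).
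\begin{enumerate}[\upshape(D1)]
\item A countable union of closed sets of dimension $\leq n$ has dimension $\leq n$.
\item If the fibres of a map $X\to Y$ between compacta have dimension $\leq n$, then $\dim X\leq\dim Y+n$.
\item Every subset of a separable space is contained in a $G_\delta$ set of the same dimension.
\end{enumerate}
For a nonempty compactum $P$, let $\cd P$ be the supremum of all $n$ such that the \v{C}ech group $H^n(P,A;\mathbb Z/2)$ is nonzero for some closed $A\subset P$. The function $\cd$ is monotone and $\cd P\leq\dim P$. If $\cd P\leq n$, then $H^{n+1}_c(V;\mathbb Z/2)=0$ for every open $V\subset P$.

A \textit{piece} of a compactum is the closure of a nonempty relatively open subset. Baire's theorem gives:
\begin{enumerate}
\item[(B)] A map of a nonempty compactum into a $\sigma$-fd-compact space sends some piece onto a finite-dimensional set.
\end{enumerate}

\begin{Thm}[Gleason and Palais \cite{gp}]\label{thm:gp}
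A locally path connected group whose compact subsets have bounded dimension is a Lie group.
\end{Thm}

We call a subgroup $H$ of $G$ \textit{analytic} if it is path connected and finite-dimensional. The path components of open subsets of $H$ then form a base of a finer topology, the \textit{Lie topology}, in which $H$ is a connected Lie group \cite{gp}. Its dimension is $\dim H$, by (D1). Maps of locally path connected spaces into $H$ remain continuous in the Lie topology.

A closed subset $A$ of an ANR $X$ is a \textit{$Z$-set} if for every open cover $\UUu$ of $X$ there is a map $r\colon X\to X$ which is $\UUu$-close to $\id_X$ and whose image misses $A$. It is a \textit{strong $Z$-set} if even the closure of $\im r$ can be made to miss $A$. A \textit{$Z$-embedding} is an embedding onto a $Z$-set.

\begin{Thm}[Koshino \cite{kos}; cf. \cite{mog,bbmw}]\label{thm:kos}
Let $X$ be a connected ANR of infinite weight $\kappa$ which is a countable union of closed, locally compact, finite-dimensional sets. Then $X$ is an $l^2_f(\kappa)$-manifold provided that:
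\begin{enumerate}[\upshape(K1)]
\item every finite-dimensional compact subset of $X$ is a strong $Z$-set;
\item for all $n$, all maps $f_\alpha\colon I^n\to X$ $(\alpha<\kappa)$ and every open cover $\UUu$ of $X$ there are maps $f'_\alpha$, $\UUu$-close to $f_\alpha$, whose images form a discrete family;
\item every map of a finite-dimensional compactum $K$ into $X$ which is a $Z$-embedding on a closed set $K_0\subset K$ is a uniform limit of $Z$-embeddings agreeing with it on $K_0$.
\end{enumerate}
\end{Thm}

By a \textit{domain} we mean a nonempty open subset of a Euclidean space, not necessarily connected. If $W$ is a domain and $K$ a compactum, the maps $K\to W$ form a Baire space, and \textit{generic} refers to its comeagre subsets. A $\sigma$-compact set $R\subset W$ is \textit{$k$-negligible} if, for every compactum $K$ with $\dim K\leq k$, the image of a generic map $K\to W$ misses $R$. Countable unions of such sets are $k$-negligible. The next lemma is a fibred version of the classical fact that a Cantor set in $\RRR^3$ with a zero-dimensional projection to a line is tame.

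\begin{Lem}\label{lem:negl}
Let $k\geq2$, let $W_0$ and $D$ be domains and let $R\subset W_0\times D$ be compact. Suppose the fibres $R_w=\{x\colon (w,x)\in R\}$ satisfy $\dim R_w<\dim D-k$ for all $w\in W_0$ and are empty for a dense set of $w$. Then $R$ is $k$-negligible.
\end{Lem}
\begin{proof}
Let $U\subset W_0$ and $V\subset D$ be nonempty, open and convex, and put $X=(U\times V)\setminus R$. It is enough to show that every such $X$ is $(k-1)$-connected. Indeed, maps of compact $k$-dimensional polyhedra can then be moved off $R$ by induction over the skeleta of a fine triangulation, and a map of a compactum of dimension $\leq k$ approximately factors through such a polyhedron.

By (D2), $R$ has codimension greater than $k$. Alexander duality shows that the reduced homology of $X$ vanishes in degrees less than $k$. By the Hurewicz theorem it remains to check that every covering $q\colon\tilde X\to X$ is trivial.

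Each $X_w=\{w\}\times(V\setminus R_w)$ is nonempty and path connected. A loop in $X_w$ can be pushed, within $X$, to a nearby fibre $X_{w'}=\{w'\}\times V$, where it contracts. So $q$ is trivial over $X_w$. Let $C_w$ be the set of its sheets over $X_w$. If $O\subset U$ is open and $O\times\{v\}\subset X$, identify $\bigsqcup_{w\in O}C_w$ with $q^{-1}(O\times\{v\})$. Two such identifications differ by a homeomorphism, because a path from $v$ to $v'$ which misses $R_w$ also misses $R_{w'}$ for all $w'$ near $w$. Thus the sets $C_w$ form a covering of $U$, and $q$ is its pull-back. Since $U$ is convex, $q$ is trivial.
\end{proof}

\section{Lie paths and light cubes}

\begin{Def}
A path in $G$ is a \textit{Lie path} if its image lies in a coset of an analytic subgroup.
\end{Def}

Conjugates of analytic subgroups are analytic. So it does not matter whether left or right cosets are used, and the class of Lie paths is invariant under inversion and under translations on both sides. Constant paths are Lie paths.

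We shall show that multiplication by a path without Lie subpaths always raises $\cd$. The first step is an invariance of domain argument, of the kind which underlies \cite{gp} and \cite{bzd}.

\begin{Lem}\label{lem:inv}
For every nonempty finite-dimensional compactum $P\subset G$ there are $p\in P$ and an open neighbourhood $O$ of $e$ with the following property. Let $L\subset O$ be a path connected compactum with $e\in L$ and $\cd(PL)=\cd P$. If $m_1,\ldots,m_j\in L\cup L^{-1}$ and $m_1\cdots m_i\in O$ for all $i\leq j$, then $pm_1\cdots m_j\in P$.
\end{Lem}
\begin{proof}
Put $n=\cd P$ and take a nonzero $\alpha\in H^n(P,A)$, with $A$ closed and coefficients in $\mathbb Z/2$. By continuity of \v{C}ech cohomology and Zorn's lemma, there is a minimal closed set $S$ with $A\subset S\subset P$ such that the restriction $\alpha_S\in H^n(S,A)$ of $\alpha$ is nonzero. Choose $p\in S\setminus A$ and $O$ with $pO\cap AO=\varnothing$.

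Let $L$ be as in the statement and put $X=SL$. The maps $r_m\colon(S,A)\to(X,AL)$, $r_m(x)=xm$, where $m\in L$, are mutually homotopic. We claim that
\begin{equation}\label{eqn:inv}
Sm\cap pO=S\cap pO\qquad(m\in L).
\end{equation}
Otherwise there are $m,m'\in L$ such that the open subset $V=(X\cap pO)\setminus Sm'$ of $X$ meets $Sm$. Note that $V$ misses $AL$. By minimality, $\alpha_S$ vanishes on $(S\setminus r_m^{-1}(V),A)$, so it comes from the group $H^n_c(r_m^{-1}(V))\cong H^n_c(V\cap Sm)$. Since $\cd X\leq n$, the restriction $H^n_c(V)\to H^n_c(V\cap Sm)$ is onto. Hence $\alpha_S=r_m^*\beta$ for some $\beta\in H^n(X,AL)$ coming from $H^n_c(V)$. But $r_{m'}^*\beta=0$, because $Sm'$ misses $V$. This contradiction proves \eqref{eqn:inv}.

By \eqref{eqn:inv}, if $x\in S\cap pO$, $m\in L\cup L^{-1}$ and $xm\in pO$, then $xm\in S$. The lemma follows by induction on $j$.
\end{proof}

\begin{Pro}\label{pro:raise}
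If $P\subset G$ is a nonempty finite-dimensional compactum and $M$ is a path without Lie subpaths, then $\cd(P\cdot\im M)>\cd P$.
\end{Pro}
\begin{proof}
Assume that $\cd(P\cdot\im M)=\cd P$. We shall find a Lie subpath of $M$. Replacing $P$ by $PM(0)$ and $M$ by $M(0)^{-1}M$, we may suppose that $M(0)=e$. Take $p$ and $O$ from Lemma~\ref{lem:inv} and shorten $M$ so that $L=\im M\subset O$.

For an open neighbourhood $U$ of $e$, let $\Lambda_U$ consist of all products $m_1\cdots m_j$ of elements of $L\cup L^{-1}$ such that $m_1\cdots m_i\in U$ for all $i\leq j$. Then
$$
\Lambda_U\Lambda_V\subset\Lambda_{UV},\qquad \Lambda_U^{-1}\subset\Lambda_{U^{-1}U},\qquad \Lambda_O\subset p^{-1}P.
$$
For $U\subset O$ let $c(U)$ be the largest value of $\cd$ on compact subsets of $\Lambda_U$. Fix $U\subset O$ with $c(U)$ minimal, a symmetric $V$ with $V^7\subset U$ and a compactum $P_1\subset\Lambda_V$ with $\cd P_1=c(V)=c(U)$. Let $p_1$ and $O_1$ be given by Lemma~\ref{lem:inv} for $P_1$, and put $N=p_1^{-1}P_1\subset\Lambda_{V^3}$.

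Consider germs of singular cubes at points where they take the value $e$. Call such a germ \textit{good} if it has values in $N$. Every germ with values in $\Lambda_{V^6}$ is good. Indeed, the image $L_1$ of a small box neighbourhood lies in $O_1$, and $P_1L_1\subset\Lambda_U$. So $\cd(P_1L_1)=\cd P_1$ and therefore $p_1L_1\subset P_1$. Consequently, the pointwise product of two good germs is good, and so is the conjugate of a good germ by an element of $(L\cup L^{-1})\cap V$.

Let $M'$ be an initial subpath of $M$ lying in $V$. Consider a word
$$
w(t)=M'(t_1)^{\epsi_1}\cdots M'(t_j)^{\epsi_j}\qquad(\epsi_i=\pm1)
$$
and a point $s$ of its cube of parameters. The germ at $s$ of $h_i(t)=M'(t_i)^{\epsi_i}M'(s_i)^{-\epsi_i}$ has values in $\Lambda_{V^2}$, so it is good. Moreover,
$$
w(t)w(s)^{-1}=\prod_{i=1}^j c_ih_i(t)c_i^{-1},\qquad c_i=M'(s_1)^{\epsi_1}\cdots M'(s_{i-1})^{\epsi_{i-1}},
$$
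so this germ is good as well. Thus $\im w$ is covered by finitely many translates of the finite-dimensional compactum $N$. By (D1), the path connected subgroup generated by $\im M'$ is finite-dimensional, and $M'$ is a Lie path.
\end{proof}

We now turn to the opposite situation.

\begin{Lem}\label{lem:lie}
Suppose that every path in $G$ has a Lie subpath.
\begin{enumerate}[\upshape(A)]
\item Every singular cube maps some box into a right coset of an analytic subgroup.
\item If the analytic subgroups of $G$ have bounded dimension, then the path component of $e$ is finite-dimensional.
\end{enumerate}
\end{Lem}
\begin{proof}
For (A), compose with a Hilbert curve. To prove (B), let $H$ be an analytic subgroup of maximal dimension. We first show that
\begin{enumerate}
\item[($\bullet$)] every path $M$ has a subpath lying in a right coset of $H$.
\end{enumerate}
Let $\beta$ parametrize a compact ball of $H$ by a cube. By (A), $\beta(D)M(J)\subset H'g$ for some box $D\times J$ and some analytic $H'$. The set $\beta(D)\beta(D)^{-1}$ lies in $H'$ and generates $H$. So $H\subset H'$, and $H=H'$ by maximality, both being connected Lie groups. Hence $M(J)\subset Hg$.

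We now show that every path lies in a single right coset of $H$, which proves (B). Let $B_1$ be a compact ball about $e$ in the Lie topology of $H$ and let $B=B_1B_1^{-1}$. The set $B\setminus\intt_HB_1$ (interior in the Lie topology) is compact and does not contain $e$. So it misses $U^2$ for some symmetric open neighbourhood $U$ of $e$ in $G$.

Suppose a path $M$ meets two cosets. Let $E$ be the set of parameters no neighbourhood of which is mapped into a single coset. It is closed and nonempty. After a right translation and a restriction (with $E$ redefined accordingly) we may assume that $\im M\subset U$ and $M(t_0)=e$ for some $t_0\in E$. The set $X=B\cdot\im M$ is a Peano continuum, and $\Omega=X\cap U$ is nonempty and open in $X$.

Take $x=bM(t)\in\Omega$ with $b\in B$. Then $b\in U^2\cap B\subset B_1$. Let $t'$ be the first point of $E$ on the way from $t$ to $t_0$. Until $s$ reaches $t'$, the path $s\mapsto M(s)M(t)^{-1}$ runs in $H\cap U^2$. It starts at $e$ and is continuous in the Lie topology, so it cannot leave $B_1$. Hence $M(t')M(t)^{-1}\in B_1$ and $x=b'M(t')$ with $b'\in B$. Since $t'\in E$, there are points $b'M(s)\in X\setminus Hx$ arbitrarily close to $x$.

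Thus no nonempty open subset of $\Omega$ lies in one coset. If $C\subset H$ is compact and $r<s$, the paths $\gamma\colon I\to\Omega$ with $\gamma([r,s])\subset C\gamma(r)$ therefore form a closed nowhere dense set, as one can insert a small loop which visits another coset. In its Lie topology $H$ has a countable cofinal family of compact sets. So Baire's theorem gives a path in $\Omega$ which violates ($\bullet$).
\end{proof}

\begin{Cor}\label{cor:light}
If $G$ is $\sigma$-fd-compact and the path component of $e$ is infinite-dimensional, then for every $s$ there is a light map $I^s\to G$.
\end{Cor}
\begin{proof}
If every path has a Lie subpath, Lemma~\ref{lem:lie} provides analytic subgroups of arbitrarily large dimension, and these contain cubes.

Otherwise let $\nu$ be a path without Lie subpaths. By Proposition~\ref{pro:raise}, a product of the images of $n+1$ subpaths of $\nu$ cannot have dimension $\leq n$. Composing $\nu(t_0)\cdots\nu(t_n)$ with a Hilbert curve, we obtain a path $z_n$ all of whose subpaths have images of dimension greater than $n$.

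We use induction on $s$, starting from $s=0$. Let $\mu\colon I^s\to G$ be light. By (B) we may assume that $n=\dim\im\mu<\infty$. A continuum on which $z_n(t)\mu(x)=g$ projects to a connected set $J$ of parameters $t$ with $z_n(J)\subset g(\im\mu)^{-1}$. So $J$ is a point, and then the continuum is a point. Hence $(t,x)\mapsto z_n(t)\mu(x)$ is light.
\end{proof}

\section{Transversals}

In this section $G$ is $\sigma$-fd-compact. We need an elementary property of light maps.

\begin{Lem}\label{lem:local}
Let $\psi\colon T\to G$ be a light map of a compactum. Every map $h\colon T\to\RRR$ is a uniform limit of maps $t$ such that each point of $T$ has a neighbourhood on which $t=\tau\circ\psi$ for some map $\tau\colon\im\psi\to\RRR$.
\end{Lem}
\begin{proof}
Fix $\epsi>0$. Since $\psi$ is light, $\im\psi$ has a finite open cover $\{V_j\}$ such that each $\psi^{-1}(V_j)$ is a disjoint union of open sets on which $h$ varies by less than $\epsi$. So there are locally constant functions $h_j$ on $\psi^{-1}(V_j)$ with $|h_j-h|<\epsi$. Take a partition of unity $\{\lambda_j\}$ with the closed support of $\lambda_j$ contained in $V_j$, and put $t=\sum_j(\lambda_j\circ\psi)h_j$. Locally, $t$ is a linear combination of the functions $\lambda_j\circ\psi$ with constant coefficients.
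\end{proof}

\begin{Thm}\label{thm:trans}
Let $\rho\colon D\to G$ be a light singular cube with $n=\dim\im\rho<\infty$. There is a $\sigma$-compact set $\Theta\subset G$ with $\dim\Theta\leq n$ which meets $g\rho(C)$ for every $g\in G$ and every nondegenerate continuum $C\subset D$.
\end{Thm}
\begin{proof}
Fix a nonempty compact set $F\subset G$, a coordinate $x_i$ of $D$ and rationals $u<v$. By (D1) it suffices to find a compact set of dimension $\leq n$ which meets $g\rho(C)$ whenever $g\in F$ and $x_i(C)\supset[u,v]$.

Put $\epsi=(v-u)/3$. Take a Cantor set $\mathcal C\subset[u+\epsi,v-\epsi]$ and a map $c\mapsto g_c$ of $\mathcal C$ onto $F$. The map
$$
\psi\colon\mathcal C\times D\to G,\qquad\psi(c,x)=g_c\rho(x),
$$
is light. Choose $t$ as in Lemma~\ref{lem:local} with $|t(c,x)-x_i|<\epsi$, and let
$$
\Sigma=\{(c,x)\colon t(c,x)=c\}.
$$
If $x_i(C)\supset[u,v]$, then $t(c,\cdot)-c$ changes sign on $C$. So $\psi(\Sigma)$ meets $g_c\rho(C)$ for every $c\in\mathcal C$.

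The set $\Sigma$ is a finite union of compacta $\Sigma'$ on each of which $t=\tau\circ\psi$ for a map $\tau$. If $z=\psi(c,x)$ with $(c,x)\in\Sigma'$, then $c=\tau(z)$. Hence
$$
z\mapsto\bigl(\tau(z),\,g_{\tau(z)}^{-1}z\bigr)
$$
embeds $\psi(\Sigma')$ in $\mathcal C\times\im\rho$. Therefore $\dim\psi(\Sigma)\leq n$.
\end{proof}

\begin{Def}
Let $W$ be a domain. The \textit{coincidence set} of a map $\Phi\colon W\to G$ is $\Delta(\Phi)=\{(w,w')\colon\Phi(w)=\Phi(w')\}$. A compact set $\Gamma\subset W\times W$ is \textit{$k$-avoidable} if any two maps $\alpha\colon K\to W$ and $\beta\colon K'\to W$ of compacta of dimension $\leq k$ can be uniformly approximated by maps $\alpha'$ and $\beta'$ such that $\im\alpha'\times\im\beta'$ misses $\Gamma$.
\end{Def}

\begin{Def}
A singular cube $B\colon D_2\times D_1\times D_0\to G$ is \textit{$k$-graded} if $B(x_2,x_1,x_0)=\rho_2(x_2)\rho_1(x_1)\rho_0(x_0)$, where the $\rho_j\colon D_j\to G$ are light singular cubes and
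$$
\dim D_0>k,\qquad\dim D_1>k+n_0,\qquad\dim D_2>k+n_1
$$
with $n_0=\dim\im\rho_0$ and $n_1=\dim(\im\rho_1\cdot\im\rho_0)$. We then write $D$ for the interior of $D_2\times D_1\times D_0$.
\end{Def}

Restrictions to boxes and right translates of $k$-graded cubes are $k$-graded.

\begin{Pro}\label{pro:avoid}
Let $k\geq2$, let $B$ be $k$-graded and let $h\colon W_0\to G$ be a map of a domain. Put $W=W_0\times D$ and $\Phi(w,b)=h(w)B(b)$. Then every compact set $\Gamma\subset\Delta(\Phi)$ whose projection to $W_0\times W_0$ is nowhere dense is $k$-avoidable.
\end{Pro}
\begin{proof}
We apply Lemma~\ref{lem:negl} to three splittings of $W$:
$$
W=W'\times\intt D_0=W''\times D''=W_0\times D,
$$
where $D''=\intt(D_1\times D_0)$. Let $K'$ be a compactum with $\dim K'\leq k$.

I. \textit{For a generic $\beta\colon K'\to W$ one has $\dim\im(\Phi\circ\beta)\leq n_0$.}
Let $\Theta$ be given by Theorem~\ref{thm:trans} for $\rho_0$, and let $Q'$ be a countable dense subset of $W'$. The set $\Phi(Q'\times\intt D_0)$ lies in countably many translates of $\im\rho_0$. By (D1) and (D3), this set and $\Theta$ are contained in one $G_\delta$ set $\Theta'$ of dimension $\leq n_0$. The set $\Phi^{-1}(G\setminus\Theta')$ is $\sigma$-compact. For each of its compact subsets, the fibres over $W'$ contain no nondegenerate continua, by the choice of $\Theta$, and so have dimension $\leq0<\dim D_0-k$. The fibres over $Q'$ are empty. Hence $\Phi^{-1}(G\setminus\Theta')$ is $k$-negligible, which proves I.

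II. Let $\Gamma_0$ be the projection of $\Gamma$ to $W_0\times W_0$. By the Kuratowski--Ulam theorem, the section $\{w'\colon(w,w')\in\Gamma_0\}$ is nowhere dense for a dense set of $w\in W_0$. Choose a countable dense set $Q''\subset W''$ of points whose $W_0$-coordinates have this property. For $q\in Q''$ consider the compact set
$$
R^q=\{v'\in W\colon(v,v')\in\Gamma\text{ for some }v\in\{q\}\times D''\}.
$$
\textit{Each $R^q$ is $k$-negligible.} Indeed, its fibres over $W_0$ are empty outside a nowhere dense set. Further, $\Phi(R^q)\subset\Phi(\{q\}\times D'')$, so $\dim\Phi(R^q)\leq n_1$. Since $\rho_2$ is light, (D2) shows that a slice of $R^q$ in which only $x_2$ varies has dimension $\leq n_1$. By (D2) again, each fibre of $R^q$ over $W_0$ has dimension at most $n_1+\dim D''<\dim D-k$.

III. By I and II, a given map $K'\to W$ can be approximated by a map $\beta$ which misses all the sets $R^q$ and satisfies $\dim\im(\Phi\circ\beta)\leq n_0$. The compact set
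$$
R=\{v\in W\colon(v,v')\in\Gamma\text{ for some }v'\in\im\beta\}
$$
misses $Q''\times D''$, and $\Phi(R)\subset\im(\Phi\circ\beta)$. Since $\rho_1$ is light, we see as in II that the fibres of $R$ over $W''$ have dimension at most $n_0+\dim D_0<\dim D''-k$. So $R$ is $k$-negligible. Finally, if a map $\alpha$ misses $R$, then $\im\alpha\times\im\beta$ misses $\Gamma$.
\end{proof}

\section{Coincidence sets}

Throughout this section $G$ is $\sigma$-fd-compact and the path component of $e$ is infinite-dimensional. No local assumptions are made. The perturbations announced in the introduction are provided by

\begin{Thm}\label{thm:coin}
For every $k\geq2$ there are a $k$-graded singular cube $B$ and a singular cube $\nu\colon E\to G$, each taking the value $e$ at an interior point, with the following property. If $f\colon Y\to G$ is a map of a domain, $W=D\times Y\times\intt E\times D$ and
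$$
\Phi(a,y,u,b)=B(a)^{-1}f(y)\,\nu(u)\,B(b),
$$
then $\Delta(\Phi)$ is a countable union of $k$-avoidable compact sets.
\end{Thm}
\begin{proof}
Using Corollary~\ref{cor:light} and (B), choose $\rho_0$, $\rho_1$, $\rho_2$ in turn, passing to boxes so that $n_0$ and then $n_1$ become finite. This gives a $k$-graded $B$. The choice of $\nu$ depends on $G$.

\textit{Case} 1: \textit{every path has a Lie subpath.} By Lemma~\ref{lem:lie}(A) we can restrict $B$ to a box so that $T=\im B\cdot(\im B)^{-1}$ is finite-dimensional. Let $\nu$ be light with $\dim E>\dim T$.

\textit{Case} 2: \textit{some path has no Lie subpath.} Let $\nu$ be such a path.

In both cases we translate $B$ and $\nu$ on the right so that they take the value $e$ at interior points.

Denote the points of $W\times W$ by $(a,y,u,b;a',y',u',b')$. Call a compact set $\Gamma\subset\Delta(\Phi)$ \textit{right-thin} if the projection which forgets $b$ and $b'$ maps it onto a nowhere dense set. Call it \textit{left-thin} if the same is true of the projection which forgets $a$ and $a'$, and \textit{thin} if it is one or the other. Right-thin sets are $k$-avoidable by Proposition~\ref{pro:avoid}. So are left-thin sets, because the map $w\mapsto\Phi(w)^{-1}$ has the same coincidence set and has $B(a)$ as its last factor. It is therefore enough to cover each compact subset of $\Delta(\Phi)$ by countably many thin sets.

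Define maps of $W\times W$ into $G$ by
$$
\xi=B(a')B(a)^{-1},\quad\eta=B(b')B(b)^{-1},\quad N=f(y)\nu(u),\quad N'=f(y')\nu(u').
$$
The coincidence set is given by the equation
\begin{equation}\label{eqn:coin}
\xi N=N'\eta.
\end{equation}

In Case~1, fix $a,a',y,y',u'$. Then \eqref{eqn:coin} confines $\nu(u)$ to a translate of $T$. By (D2) it confines $u$ to a set of dimension less than $\dim E$. So every compact subset of $\Delta(\Phi)$ is right-thin.

In Case~2 we first prove that
\begin{enumerate}
\item[($\star$)] every nonempty compact set $\Gamma\subset\Delta(\Phi)$ has a thin piece.
\end{enumerate}
Suppose not. By (B), $\Gamma$ has pieces whose images under both $\xi$ and $\eta$ are finite-dimensional. Among them choose $\Gamma_1$ with $\cd\xi(\Gamma_1)+\cd\eta(\Gamma_1)$ minimal. A piece of $\Gamma_1$ is a piece of $\Gamma$, so neither summand changes on passing to a piece of $\Gamma_1$.

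Let $\pi$ forget $a$ and $a'$. Since $\Gamma_1$ is not left-thin, $\pi(\Gamma_1)$ contains a box $\Pi$. The closure $\Gamma_2$ of $\Gamma_1\cap\pi^{-1}(\intt\Pi)$ is a piece of $\Gamma_1$, and $\pi(\Gamma_2)\subset\Pi$. Let $J$ be the range of $u$ in $\Pi$. Fix $y,y',u'$ within their ranges in $\Pi$, and let $u$ and $(b,b')$ vary independently within theirs. Every point so obtained lifts to $\Gamma_1$. Hence \eqref{eqn:coin} gives
$$
\xi(\Gamma_1)\supset N'\cdot\eta(\Gamma_2)\cdot\nu(J)^{-1}\cdot f(y)^{-1},
$$
where $N'$ and $f(y)$ are constants. By Proposition~\ref{pro:raise},
\begin{equation}\label{eqn:greater}
\cd\xi(\Gamma_1)>\cd\eta(\Gamma_2)=\cd\eta(\Gamma_1).
\end{equation}
But $\Gamma_1$ is not right-thin either. Repeat the argument with the other projection, this time fixing all of $y,y',u,u'$. We obtain a piece $\Gamma_3$ of $\Gamma_1$ such that $\eta(\Gamma_1)\supset N'^{-1}\xi(\Gamma_3)N$ for some constants $N$ and $N'$. So $\cd\eta(\Gamma_1)\geq\cd\xi(\Gamma_3)=\cd\xi(\Gamma_1)$, contrary to \eqref{eqn:greater}. This proves ($\star$).

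Now let $\Gamma\subset\Delta(\Phi)$ be compact, and let $\Omega$ be the union of all relatively open subsets of $\Gamma$ which are covered by countably many thin sets. By the Lindel\"of property $\Omega$ itself is so covered. If $\Gamma\setminus\Omega$ were nonempty, a thin piece of it would allow us to enlarge $\Omega$. Hence $\Omega=\Gamma$.
\end{proof}

\begin{Thm}\label{thm:inj}
Let $Y$ be a domain and let $f\colon Y\to G$ and $\epsi\colon Y\to(0,\infty)$ be maps. There is an injective map $g\colon Y\to G$ with $d(f(y),g(y))<\epsi(y)$ for all $y\in Y$.
\end{Thm}
\begin{proof}
Apply Theorem~\ref{thm:coin} with $k=\max(2,\dim Y)$, and let $W\subset\RRR^m$. Choose interior points with $B(b_0)=\nu(u_0)=e$ and put $\alpha_0(y)=(b_0,y,u_0,b_0)$, so that $\Phi\circ\alpha_0=f$. There is a map $\delta\colon Y\to(0,\infty)$ such that the $\delta(y)$-ball about $\alpha_0(y)$ lies in $W$ and is sent by $\Phi$ into the open $\epsi(y)$-ball about $f(y)$. For $v$ in the open unit ball of the Banach space of bounded maps $Y\to\RRR^m$, put $\alpha_v=\alpha_0+\delta v$.

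Let $K,K'\subset Y$ be disjoint compacta and let $\Gamma$ be $k$-avoidable. The set of those $v$ for which $\alpha_v(K)\times\alpha_v(K')$ misses $\Gamma$ is open, and it is dense by Tietze's theorem. Countably many sets $\Gamma$ cover $\Delta(\Phi)$, and countably many products $K\times K'$ cover the complement of the diagonal in $Y\times Y$. By Baire's theorem, $g=\Phi\circ\alpha_v$ is injective for some $v$.
\end{proof}

The following dichotomy is now immediate.

\begin{Cor}
A path connected $\sigma$-fd-compact group either is the image of a connected Lie group under a continuous bijective homomorphism, or contains a topological copy of every finite-dimensional compactum.
\end{Cor}

\section{Strong $Z$-sets and discrete cells}

Here we verify (K1) and (K2). The arguments adapt ideas of Dobrowolski and Toru\'nczyk \cite{dt}, Bestvina and Mogilski \cite{bm}, and Banakh and Zarichnyy \cite{bz}; for separable groups compare \cite{brz}. We give the details because neither completeness nor separability is available. Let $U(\epsi)$ be the open $\epsi$-ball about $e$.

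\begin{Lem}\label{lem:precomp}
If $G$ is connected and locally contractible and some $U(\epsi)$ is totally bounded, then $G$ is finite-dimensional.
\end{Lem}
\begin{proof}
The completion $\bar G$ is a connected, locally connected, locally compact group. By translation, $G$ is uniformly locally contractible. So induction over skeleta shows that every map of a compact polyhedron into $\bar G$ is a uniform limit of maps into $G$. Take an open neighbourhood $U$ of $e$ in $\bar G$ such that $U\cap G$ contracts in $G$. Then the composite of a map of a compact polyhedron into $U$ and a map of $\bar G$ into a compact manifold is always null-homotopic.

By the structure theory of locally compact groups (\cite{iwa}, \cite{mz}), there is a compact connected subgroup $C$ such that $(\bar G,C)$ is homeomorphic to $(C\times\RRR^m,C\times\{0\})$. It suffices to show that $C$ is finite-dimensional. We use the structure of compact groups \cite[Chapters~8 and~9]{hm}. Topologically, $C$ is the product of its commutator subgroup $C'$ and of $C/C'$. The latter is a torus, being a connected and locally connected compact metrizable abelian group. If this torus were infinite-dimensional, $U$ would contain a circle which is a retract of $\bar G$. Further, $C'$ is the quotient of a product of simple compact Lie groups by a central subgroup. If there were infinitely many factors, $U$ would contain the image of one of them, say $S$. The composite $S\to C'\to S/Z(S)$ is a covering of closed manifolds, hence essential, and $C'$ is a retract of $\bar G$. Both possibilities contradict the first paragraph.
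\end{proof}

For the rest of the section \textit{$G$ is a connected ANR in which no $U(\epsi)$ is totally bounded}. A set is \textit{$\delta$-separated} if distinct points of it are at distance $\geq\delta$. We shall use the following remark twice.
\begin{enumerate}
\item[(S)] If $L,L'\subset G$ are compact and $E$ is $6\delta$-separated, then only finitely many $g\in E$ satisfy $\dist(Lg,L')<2\delta$.
\end{enumerate}
Indeed, such $g$ lie within $2\delta$ of the compact set $L^{-1}L'$, and so in finitely many open balls of radius $3\delta$.

\begin{Lem}\label{lem:strong}
Every closed locally compact subset of $G$ is a strong $Z$-set.
\end{Lem}
\begin{proof}
By \cite[Proposition~4.2, (Z5) and (Z6)]{nie}, strong $Z$-sets of an ANR restrict to strong $Z$-sets of open subsets, and a closed set which is locally a strong $Z$-set is a strong $Z$-set. So it is enough to treat a nonempty compact set $K$. Given an open cover $\UUu$ of $G$, choose $\epsi>0$ such that every $4\epsi$-ball centred in $K$ lies in a member of $\UUu$.

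We construct a map $\gamma\colon[0,\infty)\to U(\epsi)$ with $\gamma(0)=e$ and a number $\delta>0$ such that the preimage of every open $\delta$-ball is bounded. Take a path connected neighbourhood $V\subset U(\epsi/2)$ of $e$ and a $6\theta$-separated sequence of distinct points $g_n\in V$, where $0<\theta\leq\epsi/2$. Join $g_n$ to $g_{n+1}$ by a path $P_n$ in $V$. Take a path connected neighbourhood $V'\subset U(\theta)$ of $e$ and an infinite $6\delta$-separated set $E\subset V'$, where $0<\delta\leq\theta$. By (S) we can choose $h_n\in E$ inductively so that the paths $P_nh_n$ are at mutual distances $\geq2\delta$. Let $\gamma$ first go from $e$ to $g_1h_1$ in $VV'$. Then, for $n=1,2,\ldots$, let it run along $P_nh_n$ and pass from $g_{n+1}h_n$ to $g_{n+1}h_{n+1}$ inside $g_{n+1}V'$. An open $\delta$-ball meets at most one $P_nh_n$ and at most one $g_nV'$, so $\gamma$ is as required.

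We have $\dist(x\gamma(t),K)=\dist(\gamma(t),x^{-1}K)$. For $x$ near a given point, all the sets $x^{-1}K$ lie in one finite union of $\delta/2$-balls. So a partition of unity yields a map $\tau\colon G\to[0,\infty)$ with $\dist(x\gamma(t),K)\geq\delta/2$ whenever $t\geq\tau(x)$. Let $\chi\colon G\to I$ be a map equal to $1$ where $\dist(x,K)\leq2\epsi$ and to $0$ where $\dist(x,K)\geq3\epsi$. The map $x\mapsto x\gamma(\chi(x)\tau(x))$ is $\UUu$-close to $\id_G$, and its image is at distance at least $\min(\epsi,\delta/2)$ from $K$.
\end{proof}

\begin{Lem}\label{lem:cells}
If $G$ has weight $\kappa$ and is the union of closed locally compact sets $A_1,A_2,\ldots$, then $G$ satisfies \textup{(K2)}.
\end{Lem}
\begin{proof}
Let maps $f_\alpha$ $(\alpha<\kappa)$ and a cover $\UUu$ be given. Choose a $1$-Lipschitz function $\epsi\colon G\to(0,1]$ such that the open $\epsi(x)$-ball about each $x$ lies in a member of $\UUu$.

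Put $r_0=\id_G$. Using Lemma~\ref{lem:strong}, choose inductively maps $h_m\colon G\to G$ with $d(h_m(x),x)\leq2^{-m-2}\epsi(x)$ and open sets $V_m\supset A_m$ such that the closure of the image of $r_m=h_m\circ r_{m-1}$ misses $\bar V_1\cup\ldots\cup\bar V_m$. (The closure of $\im h_m$ is made to miss $A_m$. The conditions on the earlier $V_j$ persist if $h_m$ is close enough to the identity.) Then $d(r_m(x),x)<\epsi(x)/2$ for all $m$. Since the $V_j$ cover $G$, the $2^{-m}$-neighbourhoods of the sets $\im r_m$ form a locally finite family.

Each $U(2^{-m})$ generates $G$, so it has weight $\kappa$. Hence there are $\delta_m>0$ and infinite $6\delta_m$-separated sets $E_m\subset U(2^{-m})$ such that, for each $\alpha<\kappa$, $\card E_m>\card\alpha$ for all large $m$. For $\kappa=\aleph_0$ this holds because the balls are not totally bounded. Otherwise we use the fact that a union of maximal $1/i$-separated subsets, $i=1,2,\ldots$, is dense. It allows us to take $\card E_m=\kappa$ if $\kappa$ has uncountable cofinality, and to let $\card E_m$ tend to $\kappa$ in the remaining case.

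Choose $m(\alpha)$ so large that $\card E_{m(\alpha)}>\card\alpha$ and $2^{-m(\alpha)}\leq\epsi/2$ on $\im f_\alpha$. Put $L_\alpha=r_{m(\alpha)}(\im f_\alpha)$. By (S) and transfinite induction there are $g_\alpha\in E_{m(\alpha)}$ with
$$
\dist(L_\alpha g_\alpha,L_\beta g_\beta)\geq2\delta_{m(\alpha)}\qquad(\beta<\alpha).
$$
The maps $f'_\alpha=(r_{m(\alpha)}\circ f_\alpha)\cdot g_\alpha$ are $\UUu$-close to $f_\alpha$ and have pairwise disjoint compact images. The images with $m(\alpha)=m$ are at mutual distances $\geq2\delta_m$ and lie in the $2^{-m}$-neighbourhood of $\im r_m$. So the whole family of images is locally finite, and therefore discrete.
\end{proof}

\section{Locally contractible groups}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Let $G$ be a locally contractible metrizable group which is a countable union of finite-dimensional locally compact sets. Then either $G$ is a Lie group, or $G$ is a manifold modelled on $l^2_f(\kappa)$, where $\kappa$ is the weight of the component of $e$.
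\end{Thm}
\begin{proof}
The components of $G$ are open and mutually homeomorphic, so we may assume that $G$ is connected. A locally compact subset is open in its closure. Hence $G$ is a countable union of \textit{closed} locally compact finite-dimensional sets. In particular, every $\sigma$-compact subset of $G$ is $\sigma$-fd-compact. Moreover, $G$ is an ANR, as is every locally contractible countable-dimensional metrizable space (\cite{hav}, \cite{gre}).

If the compact subsets of $G$ have bounded dimension, $G$ is a Lie group by Theorem~\ref{thm:gp}. Assume they do not. By Lemma~\ref{lem:precomp} no $U(\epsi)$ is totally bounded, so Lemmas~\ref{lem:strong} and~\ref{lem:cells} give (K1) and (K2). By Theorem~\ref{thm:kos} it remains to check (K3). Since compact sets are $Z$-sets, we only have to find embeddings.

Let $K$ be a compact subset of a Euclidean space, let $K_0\subset K$ be closed, let $f\colon K\to G$ be a map injective on $K_0$, and let $\theta>0$. Extend $f$ over a domain $Y\supset K$. Since $f(K_0)$ is a $Z$-set in an ANR, there is a homotopy $h\colon G\times I\to G$ with $h(x,0)=x$ such that $h(G\times(0,1])$ misses $f(K_0)$ (see \cite{tor}). For a small $s>0$ the map
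$$
f_1(y)=h\bigl(f(y),\min(s,\dist(y,K_0))\bigr)
$$
is $\theta$-close to $f$ on $K$, agrees with $f$ on $K_0$ and sends $Y\setminus K_0$ into $G\setminus f(K_0)$. (The distance to the empty set is $\infty$.)

Every compact subset of a connected, locally path connected metric space lies in the image of a path. So $G$ contains a sequence of paths whose images have unbounded dimension. These images and $f_1(Y)$ generate a $\sigma$-fd-compact subgroup in which the path component of $e$ is infinite-dimensional. Theorem~\ref{thm:inj}, applied to this subgroup, gives an injective map $g\colon Y\setminus K_0\to G$ with
$$
d(g(y),f_1(y))<\min\bigl(\theta,\dist(f_1(y),f(K_0))\bigr).
$$
Its image misses $f(K_0)$, and putting $g=f$ on $K_0$ extends it continuously. The restriction of the extended map to $K$ is an embedding which is $2\theta$-close to $f$ and agrees with $f$ on $K_0$.
\end{proof}

The separable case is the answer to the problem of \cite{dob}.

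\begin{Cor}
Every locally contractible $\sigma$-fd-compact metrizable group is a Lie group or an $l^2_f$-manifold.
\end{Cor}

For infinite $\kappa$, connected $l^2_f(\kappa)$-manifolds are classified by homotopy type \cite{hen}. Also, a contractible Lie group is homeomorphic to a Euclidean space. So we obtain

\begin{Cor}
Let $G$ and $G'$ be connected groups satisfying the assumptions of Theorem~\textup{\ref{thm:main}}.
\begin{enumerate}[\upshape(A)]
\item If $G$ is contractible, it is homeomorphic to the pre-Hilbert space $l^2_f(\kappa)$ for some finite or infinite $\kappa$.
\item If neither group is a Lie group, then $G$ and $G'$ are homeomorphic if and only if they have the same weight and the same homotopy type.
\end{enumerate}
\end{Cor}

Property (B) is essential for our proof of Theorem~\ref{thm:coin}, and it fails in groups which contain a Hilbert cube. So the method does not settle the companion question:

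\textit{Is every $\sigma$-compact ANR group which contains a Hilbert cube a manifold modelled on $l^2_f\times I^\omega$?}

\end{document}
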